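\documentclass[10pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\M}{\mathcal M}
\newcommand{\Y}{\mathcal Y}

\begin{document}

\title{A Short Proof for the Clique Range of the Erd\H{o}s--Kleitman Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Erd\H{o}s--Kleitman problem asks how many subsets of $[n]$ can be chosen so that no $s$ of them are pairwise disjoint.
Let $m\ge3$, $n=ms+c$ and $\ell=s-c$.
Chi and Wang showed that, when $s$ is large and $\beta_m s^{(m-1)/m}\le c\le\delta_m s$, the largest such families are exactly
\[
\binom{L'}m\cup\binom{[n]}{\ge m+1},\qquad L'\in\binom{[n]}{m\ell-1}.
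\]
We give a short proof from first principles, with $\beta_m=3m$ and $\delta_m=(m+1)^{-m-3}$.

Earlier proofs take results on the Erd\H{o}s matching conjecture as input.
Here the case that is needed, Frankl's theorem on almost perfect matchings, is proved directly by testing a shifted family against one explicit matching.
A padding step then bounds all layers up to $m$ together, and one averaging finishes the proof.
\end{abstract}

\section{Introduction}

Throughout, $[n]=\{1,\ldots,n\}$ and $[a,b]=\{a,\ldots,b\}$, the latter being empty when $a>b$.
The subsets of $X$ of size exactly $k$, and of size at least $k$, form the families $\binom Xk$ and $\binom X{\ge k}$.
An \emph{$s$-matching} consists of $s$ distinct, pairwise disjoint sets, and $\nu(\F)$ is the largest size of a matching in $\F$.

The Erd\H{o}s--Kleitman problem concerns the quantity
\[
e(n,s)\coloneqq\max\{|\F|:\F\subseteq2^{[n]},\ \nu(\F)<s\}.
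\]
Kleitman \cite{Kleitman} found it for $n\equiv0,-1\pmod s$.
The answer varies with the residue of $n$, so we put $n=ms+c$ with $0\le c<s$, and $\ell=s-c$.
The case of small $\ell$ was treated by Frankl and Kupavskii \cite{FK}, and the cases $m=2$ and bounded $c$ by Kupavskii and Sokolov \cite{KS1,KS2}.

The uniform version of the problem is the Erd\H{o}s matching conjecture (EMC) \cite{Erdos}.
It predicts that, for $N\ge mt$, every $\G\subseteq\binom{[N]}m$ with $\nu(\G)<t$ satisfies
\[
|\G|\le\max\left\{\binom{mt-1}m,\ \binom Nm-\binom{N-t+1}m\right\}.
\]
The first term is the size of the \emph{clique} $\binom{[mt-1]}m$.
Frankl \cite{Frankl2017} proved that the clique is extremal when $N/t$ is close enough to $m$, and Kolupaev and Kupavskii \cite{KoKu} widened this range.
Recently Chi, Sun and Wang \cite{CSW} proved EMC for each fixed $m$ and all large $t$.

A clique also yields a non-uniform construction.
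Given $L'\in\binom{[n]}{m\ell-1}$, let
\[
\mathcal P'(m,s,\ell;L')\coloneqq\binom{L'}m\cup\binom{[n]}{\ge m+1},
\]
and let $|\mathcal P'(m,s,\ell)|$ be the common size of these families.
At most $\ell-1$ members of a matching in such a family have size $m$.
An $s$-matching would therefore cover at least $(m+1)s-(\ell-1)=n+1$ elements, so there is none.
The main theorem of Chi and Wang \cite[Theorem~1.1]{CW} says that, for each $m\ge3$, there are constants $\beta_m,\delta_m>0$ such that these are the only extremal families when $s$ is large and $\beta_ms^{(m-1)/m}\le c\le\delta_ms$.
We prove it in the following explicit form.

\begin{theorem}\label{thm:main}
Let $m\ge3$, and let $s,c$ be positive integers with
\[
3m\,s^{(m-1)/m}\le c\le\frac{s}{(m+1)^{m+3}}.
\]
Put $n=ms+c$ and $\ell=s-c$.
Then every $\F\subseteq2^{[n]}$ with $\nu(\F)<s$ has at most $|\mathcal P'(m,s,\ell)|$ members.
The families attaining this bound are exactly $\mathcal P'(m,s,\ell;L')$ with $L'\in\binom{[n]}{m\ell-1}$.
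\end{theorem}

This range contains the one given by the explicit constants in \cite{CW}, where $\beta_m>(m+1)^{2m+4}$ and $\delta_m=1/(2(m+1)m^{2m+1}+2)$.
That paper also shows that the exponent $(m-1)/m$ cannot be lowered and finds the asymptotically exact range for $m=3$; we do not revisit those two results.

The proof in \cite{CW} invokes Frankl's theorem four times, in uniformities $m$ and $m+1$, and needs a separate case analysis for sets of size less than $m$.
The Chi--Wang theorem is also covered by the recent work of Chi, Kupavskii, Sokolov and Wang \cite{CKSW}, who determine the extremal families for every $c$ when $s\ge s_0(m)$.
That much more general result uses stability arguments for $c=o(s)$, and the stability form of EMC from \cite{CSW} when $c$ is linear in $s$.

The proof below uses no outside result.
It rests on three observations.
\begin{enumerate}
\item Frankl's theorem has a short proof.
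A shifted family with no $t$-matching omits a member of the matching \eqref{eq:test}, and this one omission already bounds its size.
For graphs, this is the shifting proof of the Erd\H{o}s--Gallai theorem due to Akiyama and Frankl \cite{AF}.
\item Sets of size less than $m$ need no separate treatment.
After padding them with new elements, one application of the uniform theorem bounds the layers $0,\ldots,m$ together.
The padded family is the $m$-th layer of the family obtained by applying the classical doubling operation (see \cite{Kleitman,KS2}) $m$ times.
\item As in \cite{CW}, a large matching in the low layers is paid for by missing $(m+1)$-sets on the uncovered elements.
The standard average over a random matching (compare \cite[Lemma~3.3]{CKSW}) finds enough of them, so EMC is not needed in uniformity $m+1$.
\end{enumerate}

Section~\ref{sec:tools} proves the uniform theorem.
Section~\ref{sec:comparison} carries out the padding, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main}.

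\section{Definitions and lemmas}\label{sec:tools}

We recall the shifting operation of Erd\H{o}s, Ko and Rado \cite{EKR}; see \cite{FranklShifting} for a survey.
Let $\G\subseteq\binom{[N]}m$ and $1\le i<j\le N$.
The family $S_{ij}(\G)$ arises from $\G$ by replacing each member $E$ with $j\in E$ and $i\notin E$ by $(E\setminus\{j\})\cup\{i\}$, unless that set already lies in $\G$.
Clearly $|S_{ij}(\G)|=|\G|$.

Call $\G$ \emph{shifted} if $S_{ij}(\G)=\G$ for all $i<j$.
Say that $\{b_1<\cdots<b_m\}$ \emph{dominates} $\{a_1<\cdots<a_m\}$ if $b_k\ge a_k$ for all $k$.
A shifted family containing the former set also contains the latter, as one sees by replacing $b_1,b_2,\ldots$ with $a_1,a_2,\ldots$ in turn.
The next lemma is standard \cite{FranklShifting}.

\begin{lemma}\label{lem:shift}
We have $\nu(S_{ij}(\G))\le\nu(\G)$.
\end{lemma}

\begin{proof}
Let $\M$ be a matching in $S_{ij}(\G)$ that is not contained in $\G$.
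Every newly created set contains $i$, so $\M$ has exactly one such member, and interchanging $i$ and $j$ sends it into $\G$.
If another member of $\M$ contains $j$, then it avoids $i$ and was not moved by the shift, so the interchange sends it into $\G$ too.
The remaining members avoid $i$ and $j$.
Thus the interchange turns $\M$ into a matching in $\G$.
\end{proof}

We now prove the form of Frankl's theorem \cite{Frankl2017} that we need.
The last step, which undoes a shift, is a known argument; compare \cite{LM}.

\begin{theorem}\label{thm:uniform}
Let $m\ge3$, and let $N=mt-1+r$, where $t,r$ are integers with $1\le r\le t/(m+1)^{m+1}$.
Every $\G\subseteq\binom{[N]}m$ with $\nu(\G)<t$ satisfies $|\G|\le\binom{mt-1}m$, and equality forces $\G=\binom Lm$ for some $L\in\binom{[N]}{mt-1}$.
\end{theorem}

\begin{proof}
The hypothesis gives $t\ge m+1$ and $N\le(m+1)t$.
Hence
\begin{equation}\label{eq:numeric}
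(m-1)r\binom N{m-2}
\le\frac{m(m-1)^2}{(m+1)^3}\cdot\frac{t^{m-1}}{m!}
<\frac{t-1}{t}\cdot\frac{t^{m-1}}{m!}
\le\frac1m\binom{t+m-3}{m-1}.
\end{equation}
We use induction on $\sum_{E\in\G}\sum_{x\in E}x$.

\medskip
\noindent\textbf{The family $\G$ is shifted.}
The $t$ sets
\begin{equation}\label{eq:test}
E_q=[(m-1)q+1,\,(m-1)(q+1)]\cup\{mt-q\},\qquad 0\le q\le t-1,
\end{equation}
partition $[mt]$, so $E_q\notin\G$ for some $q$.
Fix such a $q$ and put
\[
L=[mt-1],\qquad A=[1,(m-1)q],\qquad B=[mt-q,mt-1],\qquad R=[mt,N].
\]
An $m$-set that avoids $A$ and meets $B\cup R$ dominates $E_q$, and so is not in $\G$.
We use this fact twice.

First, a member of $\G$ that is not contained in $L$ meets $R$, and hence also meets $A$.
As $A$ and $R$ are disjoint sets of sizes $(m-1)q$ and $r$,
\[
\left|\G\setminus\binom Lm\right|\le q\cdot(m-1)r\binom N{m-2}.
\]
Second, $\G$ omits every $m$-subset of $L\setminus A$ that meets $B$.
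We have $B\subseteq L\setminus A$ and $|L\setminus A|\ge t+m-2$, so each of the $q$ elements of $B$ lies in at least $\binom{t+m-3}{m-1}$ such sets.
No set is counted more than $m$ times, whence
\[
\left|\binom Lm\setminus\G\right|\ge q\cdot\frac1m\binom{t+m-3}{m-1}.
\]
If $q=0$, then $\G\subseteq\binom Lm$.
If $q\ge1$, then \eqref{eq:numeric} gives $|\G|<\binom{mt-1}m$.
Either way the theorem holds for $\G$.

\medskip
\noindent\textbf{The family $\G$ is not shifted.}
Take $i<j$ with $S_{ij}(\G)\ne\G$.
By Lemma~\ref{lem:shift}, the induction hypothesis applies to $S_{ij}(\G)$, and the bound follows.
Suppose that equality holds, so that $S_{ij}(\G)=\binom Lm$ with $|L|=mt-1$.
Some member $T_0\cup\{j\}$ of $\G$ was replaced by $T_0\cup\{i\}$, so $T_0\cup\{i\}\subseteq L$ and $j\notin L$.

Let $K=L\setminus\{i\}$.
Then $\binom Km\subseteq\G$, and for each $T\in\binom K{m-1}$ exactly one of $T\cup\{i\}$ and $T\cup\{j\}$ lies in $\G$.
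Color $T$ with $i$ or $j$ accordingly.
Two disjoint sets of different colors would give two disjoint members of $\G$, and splitting the other $m(t-2)$ elements of $K$ into $m$-sets would complete a $t$-matching.
So disjoint sets have the same color.
Since $|K|\ge3(m-1)$, any two members of $\binom K{m-1}$ are both disjoint from a third, so all of them have the color $j$ of $T_0$.
Thus $\G$ contains $\binom{K\cup\{j\}}m$, and the two families coincide because they have the same size.
\end{proof}

\section{Comparison setup}\label{sec:comparison}

From here on, $m,s,c,\ell,n$ and $\F$ are as in Theorem~\ref{thm:main}.
Note that $n=m\ell+(m+1)c$ and $\ell\ge s/2$.
Let
\[
\F_{\le m}=\{F\in\F:|F|\le m\}
\qquad\text{and}\qquad
\Y=\binom{[n]}{\ge m+1}\setminus\F.
\]
The empty set is allowed in $\F_{\le m}$.
Counting small and large sets separately gives
\begin{equation}\label{eq:balance}
|\F|-|\mathcal P'(m,s,\ell)|=|\F_{\le m}|-\binom{m\ell-1}m-|\Y|.
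\end{equation}
The next lemma shows that the uniform bound holds for all of $\F_{\le m}$, with no error term.

\begin{lemma}\label{lem:padding}
Let $t$ be an integer with $\ell\le t\le s$ and $\nu(\F_{\le m})<t$.
Then $|\F_{\le m}|\le\binom{mt-1}m$, and equality forces $\F_{\le m}=\binom Lm$ for some $L\in\binom{[n]}{mt-1}$.
\end{lemma}

\begin{proof}
Add $m$ new elements to the ground set, and let
\[
\G=\left\{E\in\binom{[n+m]}m:E\cap[n]\in\F\right\}.
\]
The map $E\mapsto E\cap[n]$ sends $\G$ onto $\F_{\le m}$.
Disjoint members of $\G$ have disjoint images, and these images are distinct because only one $m$-set avoids $[n]$.
Hence $\nu(\G)<t$.
Moreover, $r=n+m-mt+1$ satisfies
\[
1\le r\le(m+1)(c+1)\le\frac{2s}{(m+1)^{m+2}}\le\frac t{(m+1)^{m+1}}.
\]
Theorem~\ref{thm:uniform} now gives $|\F_{\le m}|\le|\G|\le\binom{mt-1}m$.

If equality holds, then the map is injective and $\G=\binom Lm$ for some $(mt-1)$-set $L\subseteq[n+m]$.
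No member of $\G$ contains both old and new elements, since its image would have at least $m$ preimages.
As $|L|>m$, it follows that $L\subseteq[n]$, and so $\F_{\le m}=\binom Lm$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We show that the right-hand side of \eqref{eq:balance} is never positive.

\subsection{Case 1: $\nu(\F_{\le m})<\ell$}

Lemma~\ref{lem:padding} with $t=\ell$ gives $|\F_{\le m}|\le\binom{m\ell-1}m$, which suffices.

\subsection{Case 2: $\nu(\F_{\le m})\ge\ell$}

Let $t=\nu(\F_{\le m})+1$ and $d=t-\ell$.
Since $t\le s$, we have $1\le d\le c$.
By Lemma~\ref{lem:padding},
\begin{equation}\label{eq:gain}
|\F_{\le m}|-\binom{m\ell-1}m
\le\binom{mt-1}m-\binom{m\ell-1}m
\le md\,\frac{(ms)^{m-1}}{(m-1)!}
<\frac{dc^m}{(m+1)!},
\end{equation}
where the last step uses $c^m\ge3^mm^ms^{m-1}$ and $3^m>m(m+1)$.

Fix a $(t-1)$-matching in $\F_{\le m}$.
It covers at most $m(t-1)$ elements, so it avoids some set $W\subseteq[n]$ of size
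\[
w=n-m(t-1)=(m+1)(c-d)+d+m\ge c+m.
\]
Order $W$ uniformly at random and cut off
\[
u=\left\lfloor\frac w{m+1}\right\rfloor=c-d+\left\lceil\frac d{m+1}\right\rceil
\]
consecutive blocks of size $m+1$.
The blocks that lie in $\F$ extend the fixed matching, so there are at most $s-t=c-d$ of them.
Hence at least $d/(m+1)$ blocks lie in $\Y$.
Each block is uniformly distributed on $\binom W{m+1}$, so taking expectations gives $u|\Y|/\binom w{m+1}\ge d/(m+1)$.
Since $(m+1)u\le w$ and $w-m\ge c$, we obtain
\begin{equation}\label{eq:loss}
|\Y|\ge\frac dw\binom w{m+1}=\frac d{m+1}\binom{w-1}m\ge\frac{dc^m}{(m+1)!}.
\end{equation}
Substituting \eqref{eq:gain} and \eqref{eq:loss} into \eqref{eq:balance} yields $|\F|<|\mathcal P'(m,s,\ell)|$.

\subsection{Equality cases}

A family with $|\F|=|\mathcal P'(m,s,\ell)|$ must fall under Case~1.
Then \eqref{eq:balance} forces $\Y=\emptyset$ and $|\F_{\le m}|=\binom{m\ell-1}m$.
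By Lemma~\ref{lem:padding}, $\F_{\le m}=\binom{L'}m$ for some $L'\in\binom{[n]}{m\ell-1}$, that is, $\F=\mathcal P'(m,s,\ell;L')$.
Conversely, we saw in the introduction that none of these families has an $s$-matching.
\qed

\medskip
\noindent\textbf{Remark.}
The upper bound on $c$ served only to make Theorem~\ref{thm:uniform} applicable with $N=n+m$ and $\ell\le t\le s$.
The same argument therefore gives $e(n,s)=|\mathcal P'(m,s,\ell)|$ whenever $3m\,s^{(m-1)/m}\le c<s$ and the clique is extremal in EMC for these values of $N$ and $t$.
For example, Kolupaev and Kupavskii \cite{KoKu} proved that the clique is extremal for $m\ge5$, large $t$ and $mt\le N<(m+\frac1{100m})t$.
With their theorem as input, the formula for $e(n,s)$ extends up to $c=s/(101m(m+1))$ for $m\ge5$ and large $s$.

\begin{thebibliography}{99}

\bibitem{AF}
J.~Akiyama and P.~Frankl, On the size of graphs with complete-factors, \emph{J. Graph Theory} 9 (1985), 197--201.

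\bibitem{CKSW}
C.~Chi, A.~Kupavskii, G.~Sokolov and Y.~Wang, Solution of the Erd\H{o}s--Kleitman matching problem for large matchings, arXiv:2612.09792 (2026).

\bibitem{CSW}
C.~Chi, S.~Sun and Y.~Wang, A proof of the Erd\H{o}s matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203 (2026).

\bibitem{CW}
C.~Chi and Y.~Wang, New extremal ranges and constructions of the Erd\H{o}s--Kleitman problem, arXiv:2605.09535 (2026).

\bibitem{Erdos}
P.~Erd\H{o}s, A problem on independent $r$-tuples, \emph{Ann. Univ. Sci. Budapest.} 8 (1965), 93--95.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite sets, \emph{Quart. J. Math. Oxford} 12 (1961), 313--320.

\bibitem{FranklShifting}
P.~Frankl, The shifting technique in extremal set theory, in \emph{Surveys in Combinatorics}, London Math. Soc. Lecture Note Ser. 123 (1987), 81--110.

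\bibitem{Frankl2017}
P.~Frankl, Proof of the Erd\H{o}s matching conjecture in a new range, \emph{Israel J. Math.} 222 (2017), 421--430.

\bibitem{FK}
P.~Frankl and A.~Kupavskii, Families with no $s$ pairwise disjoint sets, \emph{J. London Math. Soc.} 95 (2017), 875--894.

\bibitem{Kleitman}
D.~J.~Kleitman, Maximal number of subsets of a finite set no $k$ of which are pairwise disjoint, \emph{J. Combin. Theory} 5 (1968), 157--163.

\bibitem{KoKu}
D.~Kolupaev and A.~Kupavskii, Erd\H{o}s matching conjecture for almost perfect matchings, \emph{Discrete Math.} 346 (2023), 113304.

\bibitem{KS1}
A.~Kupavskii and G.~Sokolov, A complete solution of the Erd\H{o}s--Kleitman matching problem for $n\le3s$, arXiv:2511.21628 (2025).

\bibitem{KS2}
A.~Kupavskii and G.~Sokolov, Families without $s$-matchings: the other end, arXiv:2605.00996 (2026).

\bibitem{LM}
T.~\L{}uczak and K.~Mieczkowska, On Erd\H{o}s' extremal problem on matchings in hypergraphs, \emph{J. Combin. Theory Ser. A} 124 (2014), 178--194.

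\end{thebibliography}

\end{document}
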